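# The Nahm transform of wild harmonic bundles on the Riemann sphere: inversion, Plancherel theorem and stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó constructed the Nahm transform of harmonic bundles on the sphere that have simple poles in $\mathbf C$, a double pole at infinity and generic semisimple residues. We treat all wild harmonic bundles, with arbitrary pole orders, ramification, nilpotent parts and parabolic weights. We prove that the transform is again a wild harmonic bundle, that it is involutive, and that it preserves the $L^2$ hyperkähler structure on tangent spaces. We also compute all its singularity data.

## 1. Introduction

### 1.1 The transform

Let $P\subset\mathbf C$ be finite and $X=\mathbf C\smallsetminus P$. A *harmonic bundle* $E$ on $X$ is a Hermitian bundle with a unitary connection $\nabla$ and a field $\theta=\varphi\,dz$ such that $\nabla+\theta+\theta^*$ is flat and $\nabla_{\bar z}\varphi=0$. It is *wild* if the characteristic polynomial of $\varphi$ has rational coefficients. We identify bundles that agree outside a finite set.

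Every harmonic bundle is an orthogonal sum of irreducible ones. We call $E$ *constant* if it is the trivial line with trivial connection and constant $\varphi$. We call it *reduced* if it has no constant summand.

Let $\hat P$ be the set of finite limits of eigenvalues of $2\varphi$ as $z\to\infty$, and let $Y=\mathbf C\smallsetminus\hat P$. For $\xi\in Y$, let $\hat E_\xi$ be the space of $E$-valued $L^2$ one-forms on $X$ that are closed and coclosed for $\nabla^{0,1}+\theta-\frac12\xi\,dz$. Let $\Pi$ be the orthogonal projection onto it. The *Nahm transform* $\hat E$ carries the $L^2$ metric, the connection $\Pi\circ d_\xi$ and the Higgs field $-\frac12\Pi z\,d\xi$.

### 1.2 Previous results

Szabó [Sz1] assumes simple poles in $\mathbf C$, a double pole at infinity, semisimple polar parts, and generic eigenvalues and weights. He proves that $\hat E$ is harmonic, computes its singularity data and proves involutivity.

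Later work for the same pole orders gives:

- an algebraic description [AS];
- the comparison with the Fourier–Laplace transform [Sz2];
- the hyperkähler isometry property [Sz3];
- the construction for non-semisimple residues, under further conditions on the residues [Sz4, Sz5].

Sabbah [Sa1] treats irreducible regular singular connections by twistor $\mathcal D$-modules. Eper and Szabó [ES] treat six rank three systems of Painlevé type. Mochizuki [Mo3] allows arbitrary wild singularities for a different transform, between harmonic bundles on an elliptic curve and doubly periodic instantons.

For general singularities on the sphere, the Fourier transform is expected to identify the nonabelian Hodge spaces with all their structures. Douçot [D2, §§1.1, 1.3] records this in 2026 as not yet established.

### 1.3 New results

**Theorem A (inversion).** *For every wild harmonic bundle $E$, the transform $\hat E$ is a wild harmonic bundle of finite rank on $Y$. It is zero if $E$ is constant. If $E$ is reduced, then $\hat E$ is reduced and there is a canonical unitary isomorphism of harmonic bundles $E\cong(-1)^*\hat{\hat E}$.*

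To state the second theorem, write $z=x_1+ix_2$ and $\varphi=\frac i2(\Phi_3+i\Phi_4)$ with $\Phi_3,\Phi_4$ skew-Hermitian. The *quadruple* of $E$ is $\nabla^0=(\nabla_{x_1},\nabla_{x_2},\Phi_3,\Phi_4)$. Put
$$e_1=1,\quad e_2=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad e_3=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad e_4=e_3e_2,\quad \bar e_\mu=e_\mu^* .$$
Repeated Greek indices are summed from 1 to 4. With $F_{\mu\nu}=[\nabla^0_\mu,\nabla^0_\nu]$, harmonicity means $\bar e_\mu e_\nu F_{\mu\nu}=0$, that is,
$$F_{12}+F_{34}=F_{13}-F_{24}=F_{14}+F_{23}=0.\tag{1}$$

Let $T(E)$ be the space of quadruples $a=(a_\mu)$ of skew-Hermitian $L^2$ endomorphisms with $\bar e_\mu e_\nu[\nabla^0_\mu,a_\nu]=0$. This equation is the linearisation of (1) together with the Coulomb condition $[\nabla^0_\mu,a_\mu]=0$. The norm is $\|a\|^2=\int\operatorname{tr}a_\mu^*a_\mu$, and the quaternions act by right multiplication on $A=e_\mu a_\mu$. This is the usual $L^2$ tangent space with its hyperkähler structure, as in [BB].

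**Theorem B (Plancherel).** *For every reduced wild harmonic bundle $E$, the derivative of the Nahm transform is a quaternion-linear isometry of $T(E)$ onto $T(\hat E)$.*

The sense of "derivative" is made precise in §6.2.

We next describe the singularity data. At $p\in P\cup\{\infty\}$ put $z-p=\tau^n$ or $1/z=\tau^n$. The filtered Higgs bundle of $E$ at $p$ is a sum of push-forwards, from such $\tau$-discs, of filtered Higgs bundles in which $\theta-dq$ is logarithmic [Mo1]. Here $q\in\tau^{-1}\mathbf C[\tau^{-1}]$ is taken up to deck transformations, and $n$ is minimal for $q$.

A *block* $(p,q,\lambda,\alpha,k)$ records a Jordan block of the residue of $\theta-dq$, of size $k$ and eigenvalue $\lambda$, on the graded piece of weight $\alpha\in\mathbf R/\mathbf Z$. Weight $\alpha$ means norm $|\tau|^\alpha$ up to logarithms.

The *modified blocks* are obtained by replacing $k$ by $k-1$ whenever $p\ne\infty$ and $(q,\lambda,\alpha)=(0,0,0)$, and discarding blocks of size 0. They determine the original blocks, since the rank can be read off at infinity.

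Define the transform of a block by two rules.

1. The pair $(p,0)$ with $p\neq\infty$ goes to $(\infty,-p\xi/2)$. The pair $(\infty,cz/2)$ with $c\in\mathbf C$ goes to $(c,0)$. In both cases $\lambda,\alpha,k$ are unchanged.
2. Otherwise $\xi(\tau)=2\,dq/dz$ is nonconstant, of some local degree $\hat n$ at $\tau=0$. Put $\hat p=\xi(0)$. Let $\hat q$ be the polar part of $q-z\xi/2$ in an $\hat n$-th root of $\xi-\hat p$ or $1/\xi$. Keep $\lambda$ and $k$, and replace $\alpha$ by $\alpha+(n+\hat n)/2$.

Let $M(E)$ be the module of sections killed by $\nabla_{\bar z}+\varphi^*$ that have polynomial growth at $P\cup\{\infty\}$, with $\partial=\nabla_z+\varphi$. For a meromorphic connection $M$, let $M_{\min}$ be the smallest $\mathbf C[z]\langle\partial\rangle$-submodule whose localisation is $M$. Put $\mathcal FM=\mathbf C(\xi)\otimes_{\mathbf C[\xi]}M_{\min}$, where $\xi=\partial$ and $\partial_\xi=-z$. This is the Fourier–Laplace transform.

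**Theorem C (stationary phase).** *Let $E$ be a reduced wild harmonic bundle. The modified blocks of $\hat E$ are the transforms of those of $E$. In particular $\operatorname{rk}\hat E=\sum\hat nk$, summed over the transformed blocks at infinity.*

*If no block at a finite point has $q=0$, $\alpha=0$ and $\lambda\in\mathbf R\smallsetminus\{0\}$, then $M(\hat E)\cong\mathcal FM(E)$ over $\mathbf C(\xi)$.*

The main theorem of [Sz1] is the case of Theorems A and C in which only rule 1 occurs, all $k=1$, and the parameters are generic. For an example of rule 2, the line bundle with $\theta=\frac12z^2dz$ goes to the rank two Airy bundle, with $\hat q=-\frac13\xi^{3/2}$ and weight $\frac12$.

Let $\mathcal M(\Theta)$ be the set of isomorphism classes of irreducible nonconstant wild harmonic bundles with modified blocks $\Theta$. The three theorems give the following.

**Corollary D.** *For all $\Theta$, the Nahm transform is a bijection $\mathcal M(\Theta)\to\mathcal M(\hat\Theta)$ whose derivative at every point preserves the $L^2$ metric and the three complex structures.*

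This is the sense in which the transform is a hyperkähler isometry. We do not construct atlases on the sets $\mathcal M(\Theta)$.

### 1.4 Quoted results

Of the following four results, Theorems A and B use only the first.

**(F1)** [Mo1, §7.2] The curvature of a wild harmonic bundle is bounded for the Poincaré metric near each puncture. In particular $[\varphi,\varphi^*]$ is $O(|z-p|^{-2})$ at $p\in P$ and $O(|z|^{-2})$ at infinity.

**(F2)** [Si; BB; Mo1, Chs. 7, 8, 11] $M(E)$ is a filtered meromorphic connection. Each block gives, in the formal component with irregular part $2dq$, a Jordan block of size $k$ of the graded residue. Its eigenvalue is $\mu=\alpha+\lambda-\bar\lambda$ and its weight is $\beta=\mu-2\lambda$. (The reduction to the tame case in [Mo1] is functorial, so it descends from a ramified cover.)

**(F3)** [Mo1; Mo2] If $E$ is irreducible, this filtered connection is stable of parabolic degree 0.

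**(F4)** [Mal; BE; F; Sa2; see D1 for this formulation] Describe formal connections by blocks $(p,q,\mu\bmod\mathbf Z,k)$. Modify and transform these as above, with $\mu$ in place of $\alpha$. Rules 1 and 2 define a bijection on blocks. For every $M$, the rank of $\mathcal FM$ is $\sum\hat nk$ over the transformed modified blocks at infinity. If $M$ is irreducible and is not $d+c\,dz$, then $\mathcal FM\neq0$ and its modified blocks are the transforms of those of $M$.

The operator identities of §4 come from the ADHM construction [CG, BvB]. Identity (12) is an analogue of a formula of Osborn [O]; compare the isometry theorem [Mac]. The main new point is that the potentials in our two divergence identities are *bounded*. Their boundary terms therefore vanish without any asymptotic expansion at the punctures.

## 2. Analytic preliminaries

For $t\in\mathbf R^4$ put $\nabla_\mu=\nabla_\mu^0+it_\mu$, $\xi=t_3+it_4$ and $\partial_\mu=\partial/\partial t_\mu$. Define
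$$D=e_\mu\nabla_\mu,\qquad \Delta=-\nabla_\mu\nabla_\mu,\qquad Q(u)=\textstyle\sum_\mu\|\nabla_\mu u\|^2 .$$
By (1), $D^*D=\Delta$. Changing $t_1,t_2$ conjugates these operators by $U_t=e^{-i(t_1x_1+t_2x_2)}$. These two parameters serve only for differentiation, and formulas are evaluated at $t_1=t_2=0$. There, with $\varphi_\xi=\varphi-\xi/2$,
$$D=2\begin{pmatrix}\nabla_{\bar z}&\varphi_\xi^*\\ \varphi_\xi&\nabla_z\end{pmatrix},\qquad D^*=2\begin{pmatrix}-\nabla_z&\varphi_\xi^*\\ \varphi_\xi&-\nabla_{\bar z}\end{pmatrix}.\tag{2}$$
Thus $(\psi_1,\psi_2)\mapsto\psi_1d\bar z+\psi_2dz$ identifies the $L^2$ kernel of $D^*$ with $\hat E_\xi$.

Let $H=L^2(X,E)$ and $W=\{u\in H:\nabla_\mu u\in H\text{ for all }\mu\}$. We use the same letters for $E\otimes\mathbf C^2$. We write $\partial^2$ for the Euclidean Laplacian of a plane, and $m=(1+|\xi|^2)^{1/2}$.

**Lemma 1.** *(a) $C_c^\infty(X,E)$ is dense in $W$. For $u\in W$ we have $|u|\in L^{2,1}(\mathbf C)$ and $\|d|u|\|^2\le Q(u)$. Restriction from $W$ to $L^2$ of a bounded set is compact.*

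*(b) Suppose $u$ agrees near $p\in\mathbf C$ with an element of $W$, and $\Delta u=f\in L^2$ in a punctured neighbourhood of $p$. Then $\partial^2|u|\ge-|f|$ in a full neighbourhood of $p$.*

*Proof.* (a) The truncations $u\min(1,n/|u|)$ converge to $u$ in $W$, so we may assume $u$ bounded. There are logarithmic cutoffs $\chi_n\to1$ that vanish near $P$ and satisfy $\|d\chi_n\|_{L^2}\to0$. Then $\chi_nu\to u$ in $W$. Now cut off at infinity and mollify.

The second assertion follows from Kato's inequality. It gives $W\subset L^4$, which with Rellich's theorem on compact subsets of $X$ proves the third.

(b) Away from $p$ this is Kato's inequality. Test it against $\chi_n g$ with $g\geq0$ smooth, and use $d|u|\in L^2$ to let $n\to\infty$. ∎

**Lemma 2.** *The norm $|\varphi|$ has polynomial growth at $P\cup\{\infty\}$. With $\varrho=1+|\xi|+1/\operatorname{dist}(\xi,\hat P)$, there are $C,N$ such that $\|u\|^2\le C\varrho^NQ(u)$ for all $\xi\in Y$ and $u\in W$.*

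*Proof.* Put $\varphi$ pointwise in unitary triangular form. By Henrici's inequality [H], its strictly triangular part is $O(|[\varphi,\varphi^*]|^{1/2})$. So (F1) gives the first claim, and shows that this part is $O(1/|z|)$ at infinity.

The eigenvalues of $2\varphi$ are Puiseux series in $1/z$. Hence, outside a disc of radius $R=C\varrho^N$, each either lies within $1/(2\varrho)$ of $\hat P$ or has modulus at least $2\varrho$. After enlarging $C$ and $N$, we get $|2\varphi_\xi u|\ge|u|/(4\varrho)$ for $|z|\ge R$. This controls $u$ outside the disc. Inside, use Poincaré's inequality
$$\int_{|z|<R}|u|^2\le CR^2\|d|u|\|^2+C\int_{R<|z|<2R}|u|^2 .\qquad∎$$

So for $\xi\in Y$ the operator $\Delta:W\to W^*$ has an inverse $G$, which is smooth in $t$ and commutes with the $e_\mu$. By Lemma 1, $W^*$ is a space of distributions on $X$. Therefore
$$\Pi=1-DGD^* .$$
If $E$ is constant, then $W=L^{2,1}(\mathbf C)$. The ordinary Fourier transform shows that $D:W\to H$ is onto, so $\hat E=0$.

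**Lemma 3.** *Let $E$ be reduced and let $U\Subset X$ be a disc. There is $c>0$ with $Q(u)\ge c\,m^2\int_U|u|^2$ for all $\xi\in\mathbf C$ and $u\in W$.*

*Proof.* This is clear for large $|\xi|$. If it failed for bounded $\xi$, there would be $\xi_n\to\xi$ and $u_n$ with $\int_U|u_n|^2=1$ and $Q_{\xi_n}(u_n)\to0$. By the Kato and Poincaré inequalities, $u_n$ is bounded in $L^{2,1}_{\rm loc}(X)$. A subsequence converges in $L^2_{\rm loc}$ to some $u\ne0$ with $\nabla_\mu u=0$ for all $\mu$. This $u$ spans a constant summand. ∎

**Lemma 4.** *Let $b$ be a bounded $C^2$ function on $Y$ with $\partial^2b=f-g$, where $f,g\ge0$ are continuous and one of them is integrable. Then $\int f=\int g$.*

*Proof.* At each point of $\hat P\cup\{\infty\}$, the circular mean of $b$ is a bounded function of the logarithm of the radius. Its derivative is a constant multiple of the flux, and tends to 0 along some sequence of circles approaching the point. Apply Green's formula along these sequences. ∎

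## 3. Finite rank

Let $H_\infty$ be the set of elements of $H$ that stay in $H$ after multiplication by any polynomial in $x_1,x_2$. Define $W_\infty$ likewise. Differentiating $U_tGD^*f=G(t)D(t)^*U_tf$ in $t_1,t_2$ shows that $GD^*$ maps $H_\infty$ to $W_\infty$. The same holds for $G$. So $\mathcal H=\Pi H_\infty$ is contained in $H_\infty$, and it is dense in $\hat E_\xi$. Let $Z=\Pi z$, acting on $\mathcal H$.

Put $\pi(z)=\prod_{p\in P}(z-p)$ and
$$f(z,\xi)=\pi^N\det(2\varphi_\xi),\qquad R=\pi^N\operatorname{adj}(2\varphi_\xi).$$
Take $N$ so large that $f$ is a polynomial and $R/\pi$ is bounded near $P$. For $\xi\in Y$ we have $f(\cdot,\xi)\ne0$.

**Proposition 5.** *The space $\hat E_\xi$ is finite-dimensional and contained in $H_\infty$. Moreover $f(Z,\xi)=0$.*

*Proof.* Put $d_0u=D(u,0)$ and $d_1\psi=(D^*\psi)_2$. Both operators commute with $z$. If $\psi\in H_\infty$ and $d_1\psi=0$, then $\psi-\Pi\psi\in d_0W_\infty$. It follows that $f(Z,\xi)\psi=\Pi(f\psi)$ for $\psi\in\mathcal H$.

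For such $\psi$ put $u=R\psi_2$. Since $\nabla_{\bar z}\psi_2=\varphi_\xi\psi_1$, we have $d_0u=f\psi$. Also $u\in H$, and $u/\pi$ is $L^2$ near $P$. So for the usual rescaled cutoffs $\chi_\epsilon$ at $P$ and infinity, $d_0(\chi_\epsilon u)\to f\psi$ in $H$. Hence $\Pi(f\psi)=0$, and $f(Z,\xi)=0$ on $\mathcal H$.

It now suffices to show that each $\ker(Z-c)$ is finite-dimensional. Then $\mathcal H$ is finite-dimensional, and so equals $\hat E_\xi$.

If $Z\psi=c\psi$, then $(z-c)\psi=d_0u$ for a unique $u\in W$. The section $s=u/(z-c)$ satisfies $d_0s=\psi$, so $\Delta s=0$ on $X\smallsetminus\{c\}$. By Lemma 1(b), $|s|$ is subharmonic on $\mathbf C\smallsetminus\{c\}$. The mean value inequality gives $|s|\le C\|u\|\,|z-c|^{-2}$. Thus, in the coordinate $\zeta=1/(z-c)$, the function $|s|^2$ is subharmonic on the whole plane and is $O(|\zeta|^4)$.

We finish with an argument of Li [L]. On a $d$-dimensional space of such sections, consider the Hermitian forms $I_\rho(s)=\int_{|\zeta|<\rho}|s|^2$. They are positive definite for large $\rho$, and $\det I_\rho=O(\rho^{6d})$. So $\det I_{2\rho}\le2^{7d}\det I_\rho$ for some large $\rho$.

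Let $s_1,\dots,s_d$ be orthonormal for $I_{2\rho}$. The arithmetic–geometric mean inequality gives $\sum I_\rho(s_j)\ge2^{-7}d$. On the other hand, evaluation at a point of $|\zeta|<\rho$ has rank at most $\operatorname{rk}E$. Its squared norm is at most the reciprocal of the area of a disc of radius $\rho$. Hence $\sum I_\rho(s_j)\le\operatorname{rk}E$, and $d\le2^7\operatorname{rk}E$. ∎

## 4. The structure equations

Since $\Pi$ is smooth in $\xi$, the spaces $\hat E_\xi$ form a smooth bundle. Pull it back to $\mathbf R^2\times Y$. Let $\Psi:\hat E_\xi\to H$ be the inclusion followed by $U_t$, and put
$$K=2G\Psi .$$
Then $\Psi^*\Psi=1$ and $\Psi\Psi^*=\Pi$. The connection $\hat\nabla_\mu=\Psi^*\circ\partial_\mu\circ\Psi$ is invariant under translation in $t_1,t_2$. For $j=1,2$ it equals $\partial_j+\hat\Phi_j$, where $\hat\Phi_j=-i\Pi x_j$.

For a family $S$ of maps from $\hat E$ to $H$, $W$ or $W^*$, put $\hat\nabla_\mu S=\partial_\mu\circ S-S\circ\hat\nabla_\mu$ and $\hat\Delta S=-\hat\nabla_\mu\hat\nabla_\mu S$.

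On quadruples of spinors define
$$(\sigma s)_\mu=\tfrac12e_\nu\bar e_\mu s_\nu=s_\mu-\tfrac12e_\mu\bar e_\nu s_\nu .$$
The map $s\mapsto(\frac14e_\mu\bar e_\nu s_\nu)_\mu$ is an orthogonal projection, so $\sigma$ is a unitary involution. Also $\bar e_\mu(\sigma s)_\mu=-\bar e_\mu s_\mu$.

**Proposition 6.** *The curvature of $\hat\nabla$ satisfies (1), and*
$$\hat\nabla_\mu\Psi=\tfrac i2D\bar e_\mu K=i(\sigma\nabla K)_\mu,\tag{3}$$
$$\bar e_\mu\hat\nabla_\mu K=0,\tag{4}$$
$$\Delta K=2\Psi,\qquad\hat\Delta\Psi=2K.\tag{5}$$
*If $K_1,K_2$ are the spinor components of $K$, then*
$$\partial_\mu\partial_\mu G=-(K_1K_1^*+K_2K_2^*).\tag{6}$$

*Proof.* Differentiating $D^*\Psi=0$ gives $D^*\hat\nabla_\mu\Psi=i\bar e_\mu\Psi$. Since $\Psi^*\hat\nabla_\mu\Psi=0$, we get $\hat\nabla_\mu\Psi=iDG\bar e_\mu\Psi$, which is (3).

The curvature is therefore
$$(\hat\nabla_\mu\Psi)^*\hat\nabla_\nu\Psi-(\hat\nabla_\nu\Psi)^*\hat\nabla_\mu\Psi=\Psi^*G(e_\mu\bar e_\nu-e_\nu\bar e_\mu)\Psi .$$
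It satisfies (1) because $e_1\bar e_2+e_3\bar e_4=e_1\bar e_3-e_2\bar e_4=e_1\bar e_4+e_2\bar e_3=0$.

Differentiating $\Delta K=2\Psi$ gives $\Delta\hat\nabla_\mu K=2i(\sigma\nabla K+\nabla K)_\mu$. Contracting with $\bar e_\mu$ proves (4). Then
$$\hat\Delta\Psi=-\tfrac i2\big(ie_\mu\bar e_\mu K+D\bar e_\mu\hat\nabla_\mu K\big)=2K.$$

Finally $\partial_\mu G=2iG\nabla_\mu G$, so $\partial_\mu\partial_\mu G=-8G(1+\nabla_\mu G\nabla_\mu)G$. The trace of $\Pi$ over $\mathbf C^2$ is $2(1+\nabla_\mu G\nabla_\mu)$, and $KK^*=4G\Pi G$. This proves (6). ∎

The quadruple of $\hat E$, with Higgs field $-\frac12Z\,d\xi$, is $(\hat\nabla_3,\hat\nabla_4,-\hat\Phi_1,-\hat\Phi_2)$. It satisfies (1), so $\hat E$ is harmonic.

The characteristic polynomial of $Z$ is holomorphic on $Y$, and its roots are roots of $f(\cdot,\xi)$. They have polynomial growth at $\hat P\cup\{\infty\}$, so $\hat E$ is wild. Their finite limits as $\xi\to\infty$ lie in $P$, so $(-1)^*\hat{\hat E}$ is defined on all of $X$.

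## 5. Inversion

From now on $E$ is reduced. Evaluation at $z\in X$ gives maps
$$\Psi(z,\xi),\ K(z,\xi):\hat E_\xi\to E_z\otimes\mathbf C^2.$$
They are smooth on $X\times Y$ by elliptic regularity. Integrals over $X$ and $Y$ use Lebesgue measure.

**Proposition 7.** *For every $z_0\in X$,*
$$\int_Y\sum_{l=1}^2K_l(z_0,\xi)K_l(z_0,\xi)^*=\mathrm{Id}_{E_{z_0}}.\tag{7}$$

*Proof.* Fix $v\in E_{z_0}$. Extend it to a section $\tilde v$, compactly supported in a disc $U\Subset X$, whose covariant derivative vanishes at $z_0$.

Let $\Gamma_m$ be the decaying fundamental solution of $-\partial^2+m^2$ with pole $z_0$. By scaling, $\Gamma_m$ and $|z-z_0|\,d\Gamma_m$ have $L^2$ norm $O(1/m)$. On $U$ we have $\Delta=-\nabla_1^2-\nabla_2^2+m^2+O(m)$. Hence
$$\Delta(\Gamma_m\tilde v)=v\,\delta_{z_0}+r_\xi,$$
where $r_\xi$ is supported in $U$, is smooth in $\xi$ with values in $L^2$, and satisfies $\|r_\xi\|\le C$.

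Put $u=Gr_\xi$. Since $Q(u)=\langle r_\xi,u\rangle$, Lemma 3 gives $\|u\|_{L^2(U)}\le Cm^{-2}$. So $(\nabla_1^2+\nabla_2^2)u$ is bounded in $L^2(U)$, uniformly in $\xi$. By interior regularity and $L^{2,2}\subset C^0$, the smooth function
$$b(\xi)=\operatorname{Re}\langle(Gr_\xi)(z_0),v\rangle$$
is bounded on $Y$.

The section $\gamma_\xi=\Gamma_m\tilde v-Gr_\xi$ satisfies $\langle h,\gamma_\xi\rangle=\langle(Gh)(z_0),v\rangle$ for $h\in H$. As $G(t)=U_tGU_t^{-1}$, equation (6) gives, for $z\neq z_0$,
$$(\partial_3^2+\partial_4^2-|z-z_0|^2)\gamma_\xi(z)=-\sum_lK_l(z,\xi)K_l(z_0,\xi)^*v .$$
Let $z\to z_0$. The Bessel expansion of $\Gamma_m$ begins with $-\frac1{2\pi}\log(m|z-z_0|)$, so $(\partial_3^2+\partial_4^2)\Gamma_m\to-1/(\pi m^4)$. We obtain
$$\partial^2b=\sum_l|K_l(z_0,\xi)^*v|^2-\frac{|v|^2}{\pi m^4}.$$
The function $1/(\pi m^4)$ has integral 1, so Lemma 4 proves (7). ∎

**Lemma 8.** *For every disc $U\Subset X$ and all $j,N$, the function*
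$$m^N\big(\|\Psi(\cdot,\xi)\|_{C^j(U)}+\|K(\cdot,\xi)\|_{C^j(U)}\big)$$
*lies in $L^2(Y)$.*

*Proof.* Take a larger disc $U'\Subset X$. By $DD^*\Psi=0$ and $\Delta K=2\Psi$, the pair $w=(\Psi,K)$ solves
$$(-\nabla_1^2-\nabla_2^2+m^2+V)w=0$$
on $U'$. Here the endomorphism $V$ and all its derivatives are $O(m)$.

Testing with $\chi^2w$, for a cutoff $\chi$, gives $\|\chi w\|^2\le Cm^{-1}\|w\|^2_{L^2(\operatorname{supp}\chi)}$. Iterate this on nested discs. Then apply elliptic estimates, which lose only a fixed power of $m$. The result is $\|w\|_{C^j(U)}\le C_Nm^{-N}\|w\|_{L^2(U')}$ for every $N$.

Finally, $\|\Psi\|_{L^2(U')}$ is bounded, and $\|K\|_{L^2(U')}\in L^2(Y)$ by (7). ∎

*Proof of Theorem A.* For $z\in X$ put
$$\hat\nabla^z=(\hat\Phi_1+ix_1,\ \hat\Phi_2+ix_2,\ \hat\nabla_3,\ \hat\nabla_4),\qquad\hat D_z=e_\mu\hat\nabla^z_\mu .$$
The Dirac operator of $\hat E$ with twisting parameter $-z$ is $-e_3\hat D_z$. So $E'=(-1)^*\hat{\hat E}$ has fibre $\ker\hat D_z^*$, and its quadruple is the projection of $L'=(\partial_{x_1},\partial_{x_2},-it_3,-it_4)$. Let $\Psi'$ be the inclusion of this fibre, let $K'=2(\hat D_z^*\hat D_z)^{-1}\Psi'$, and let $\hat W$ be the space $W$ of $\hat E$.

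For a kernel $S=(S_1,S_2)$ define $S^\dagger=(-S_2^*,S_1^*):E_z\to\hat E_\xi\otimes\mathbf C^2$. This operation is antilinear and commutes with each $e_\mu$. It satisfies
$$(\hat\nabla_\mu S)^\dagger=\hat\nabla^z_\mu S^\dagger,\qquad(\nabla_\mu S)^\dagger=L'_\mu\circ S^\dagger-S^\dagger\circ\nabla^0_\mu.\tag{8}$$

*An isometric embedding.* By (4) and (7), the map $v\mapsto K^\dagger(z,\cdot)v$ is an isometric embedding $\kappa:E_z\to E'_z$. It is smooth in $z$ by Lemma 8.

By (3) and Lemma 8, $\Psi^\dagger(z,\cdot)v\in\hat W$. So (5) gives
$$\Psi'\kappa=K^\dagger,\qquad K'\kappa=\Psi^\dagger.\tag{9}$$

*Compatibility with the quadruples.* By (3), $\nabla_\mu K=-i(\sigma\hat\nabla\Psi)_\mu$. Hence $(\nabla_\mu K)^\dagger v=\frac i2\hat D_z(\bar e_\mu\Psi^\dagger v)$, which is orthogonal to $E'_z$. By (8), $\kappa$ intertwines the quadruples of $E$ and $E'$.

*The transform is reduced.* A constant summand of $\hat E$ has zero transform. So the component of $K^\dagger$ in such a summand vanishes. Then $K$ vanishes on the summand, and so does $\Psi=\frac12\Delta K$. This is impossible, since $\Psi$ is injective.

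*Surjectivity.* We may now apply Proposition 7 to $\hat E$. For $s\in\hat E_\xi$, it and (9) give
$$\int_X\sum_l|K_l'^*s|^2=|s|^2=\int_X|\Psi s|^2=\int_X\sum_l|\kappa^*K_l'^*s|^2 .$$
Since $\kappa$ is isometric, $K_l'^*s$ lies in the image of $\kappa$ at every point. So if $w\in E'_z$ is orthogonal to that image, then $K'w$ vanishes at every $\xi\in Y$. Hence $\Psi'w=0$, and $w=0$. ∎

## 6. The Plancherel theorem

### 6.1 Tangent vectors are bounded multipliers

**Lemma 9.** *Let $V$ be any wild harmonic bundle on $X$, and let $\mathcal K$ be the $L^2$ kernel of its operator $D^*$ at $t=0$. Then $\mathcal K$ is finite-dimensional. For each $\psi\in\mathcal K$ and each disc $U\Subset X$ there is $C$ such that*
$$\int|\psi|^2g^2\le C\Big(\int|dg|^2+\int_Ug^2\Big)$$
*for all real Lipschitz functions $g$ with compact support in $X$.*

*Proof.* Regard $\psi$ as a one-form. Both statements are then Möbius invariant. Change the coordinate so that infinity is a nonsingular point. Then $\hat P=\{0\}$, and §§2–3 apply at $\xi=1$. In this proof $D,\Delta,G,\Pi$ are taken at $\xi=1$. Elements of $\mathcal K$ satisfy $D^*\psi=-i\bar e_3\psi$.

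Suppose $\psi_n$ is an infinite orthonormal sequence in $\mathcal K$. It tends to 0 weakly. By ellipticity it tends to 0 uniformly on compact subsets of the punctured sphere. Let $\chi\in C_c^\infty(\mathbf C)$ equal 1 near the punctures, so that $\|\chi\psi_n\|\to1$.

The sequence $D^*(\chi\psi_n)$ is weakly null in $L^2$ and is supported in a fixed bounded set. By Lemma 1(a) it tends to 0 in $W^*$. So $(1-\Pi)\chi\psi_n\to0$. Also $\Pi\chi\psi_n\to0$, because $\Pi$ has finite rank. This contradiction shows that $\mathcal K$ is finite-dimensional.

Now fix $\psi\in\mathcal K$. Since $\Pi$ has finite rank, there is a smooth compactly supported $\psi'$ with $\Pi\psi'=\Pi\psi$. Thus $\psi-\psi'=Du$ with $u\in W$. Near the punctures,
$$|\Delta u|=|\psi|=|Du|\le2|\nabla u|,\qquad\text{where }|\nabla u|^2=\textstyle\sum_\mu|\nabla_\mu u|^2.$$
By Lemma 1(b), $|u|$ is there the sum of a subharmonic function and the potential of an $L^2$ function. So $u$ is bounded near the punctures.

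If $g$ is supported in a small punctured disc, pairing $\Delta u$ with $g^2u$ gives
$$\|g\nabla u\|^2\le2\sup|u|\;\|g\nabla u\|\,(\|dg\|+\|g\|).$$
Hence $\|g\psi\|\le C(\|dg\|+\|g\|)$. A partition of unity on the sphere and Poincaré's inequality finish the proof. ∎

For $a\in T(E)$, the columns of $A=e_\mu a_\mu$ lie in the space $\mathcal K$ of $V=\operatorname{End}E$. So $T(E)$ is finite-dimensional. Taking $g=|u|$ and using Lemmas 1 and 3, we get
$$\textstyle\sum_\mu\|a_\mu u\|^2\le C\,Q(u)\quad(u\in W),\qquad\text{with $C$ independent of }\xi.\tag{10}$$

### 6.2 The derivative

Define
$$\dot\Psi=-DGA^*\Psi,\qquad\hat a_\mu=\dot\Psi^*\hat\nabla_\mu\Psi-(\hat\nabla_\mu\Psi)^*\dot\Psi .$$
Then $\Psi^*\dot\Psi=0$. By (10), $\|AGD^*h\|^2\le C\,Q(GD^*h)\le C\|h\|^2$. Hence **$\dot\Psi$ is bounded uniformly on $Y$**.

The map $a\mapsto\hat a$ is the derivative of the transform in the following sense. Let $\nabla^0+a(s)$ be a path of wild harmonic bundles with the same $\hat P$. Suppose $a(s)=sa+o(s)$ as operators $W\to H$. By the Sobolev inequality, this holds for instance if the remainder, viewed as a pair of one-forms, is $o(s)$ in $L^p$ of the round sphere for some $p>2$.

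Then $\Pi(s)$ and its $t$-derivatives are differentiable at $s=0$, locally uniformly on $Y$. The isometries $\Pi(s)\Psi(\Psi^*\Pi(s)\Psi)^{-1/2}$ identify the transformed bundles, and have derivative $\dot\Psi$. So the transformed connection has derivative $\dot\Psi^*\hat\nabla_\mu\Psi+\Psi^*\hat\nabla_\mu\dot\Psi=\hat a_\mu$.

### 6.3 Proof of Theorem B

Work over $\mathbf R[\epsilon]/(\epsilon^2)$. Replace $\nabla_\mu$ by $\nabla_\mu+\epsilon a_\mu$ and $\Psi$ by $\Psi+\epsilon\dot\Psi$. All operators remain bounded by (10).

We still have $D^*D=\Delta$, $D^*\Psi=0$ and $\Psi^*\Psi=1$. The map $(\Psi,D):\hat E_\xi\oplus W\to H$ is invertible, because it is so modulo $\epsilon$. Hence also $\Psi\Psi^*=1-DGD^*$.

The proofs of (3)–(5) and of the curvature statement used only these relations and $\partial_\mu\nabla_\nu=i\delta_{\mu\nu}$. So they hold for $\hat\nabla+\epsilon\hat a$ and $K+\epsilon\dot K$, where $\dot K$ takes values in $W$. In particular $\hat a$ solves the linearisation of (1).

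Let $B=a_\mu\nabla_\mu=\nabla_\mu a_\mu$, a symmetric operator $W\to W^*$. The coefficients of $\epsilon$ in (3) and (5) give
$$\begin{aligned}\hat\nabla_\mu\dot\Psi-\Psi\hat a_\mu&=i\big(\sigma(\nabla\dot K+aK)\big)_\mu,\\ \Delta\dot K&=2\dot\Psi+2BK,\\ \hat\Delta\dot\Psi&=2\dot K-2(\hat\nabla_\mu\Psi)\hat a_\mu-\Psi[\hat\nabla_\mu,\hat a_\mu].\end{aligned}\tag{11}$$

*The Coulomb condition.* By (5), $[\hat\nabla_\mu,\hat a_\mu]=S-S^*$, where $S=(\hat\nabla_\mu\dot\Psi)^*\hat\nabla_\mu\Psi-2\dot\Psi^*K$. Now use $\Psi^*\hat\nabla_\mu\Psi=0$, the unitarity of $\sigma$ and the first two lines of (11):
$$(\hat\nabla_\mu\dot\Psi)^*\hat\nabla_\mu\Psi=(\nabla_\mu\dot K+a_\mu K)^*\nabla_\mu K=(\Delta\dot K)^*K-K^*BK=2\dot\Psi^*K+K^*BK.$$
So $S=K^*BK$ is Hermitian, and $[\hat\nabla_\mu,\hat a_\mu]=0$.

*The norm.* Take squared Hilbert–Schmidt norms in the first line of (11), summed over $\mu$. By the second line, the right side gives
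$$\langle\Delta\dot K,\dot K\rangle-2\operatorname{Re}\langle BK,\dot K\rangle+\|aK\|^2=2\operatorname{Re}\langle\dot\Psi,\dot K\rangle+\|aK\|^2 .$$

For the left side put $J=\operatorname{Re}\langle\dot\Psi,(\hat\nabla_\mu\Psi)\hat a_\mu\rangle$. The third line gives
$$\|\hat\nabla\dot\Psi\|^2=\tfrac12\partial^2\|\dot\Psi\|^2+\operatorname{Re}\langle\hat\Delta\dot\Psi,\dot\Psi\rangle=\tfrac12\partial^2\|\dot\Psi\|^2+2\operatorname{Re}\langle\dot\Psi,\dot K\rangle-2J.$$
Differentiating $\Psi^*\dot\Psi=0$ gives $-2\operatorname{Re}\langle\hat\nabla_\mu\dot\Psi,\Psi\hat a_\mu\rangle=2J$. Comparing the two sides yields, at each point of $Y$,
$$|\hat a|^2+\tfrac12\partial^2\|\dot\Psi\|^2=\|aK\|^2.\tag{12}$$

By Tonelli's theorem and (7), $\int_Y\|aK\|^2=\|a\|^2$. Since $\|\dot\Psi\|^2$ is bounded, Lemma 4 gives $\int_Y|\hat a|^2=\|a\|^2$.

Thus $a\mapsto(\hat a_3,\hat a_4,-\hat a_1,-\hat a_2)$ is an isometric embedding $T(E)\to T(\hat E)$. The same argument applied to $\hat E$, together with Theorem A, shows that the two finite dimensions agree. So the embedding is onto.

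*Quaternion-linearity.* By (3), $\hat a_\mu$ is $-i\Psi^*A\bar e_\mu G\Psi$ minus its adjoint. Let $h$ be a unit quaternion. Replacing $A$ by $Ah$ has the same effect on this expression as replacing the orthonormal basis $(e_\mu)$ by $(e_\mu\bar h)$. So it multiplies $e_\mu\hat a_\mu$ on the right by $h$. Passing to $(\hat a_3,\hat a_4,-\hat a_1,-\hat a_2)$ multiplies $e_\mu\hat a_\mu$ on the left by $-e_3$, which commutes with right multiplication. ∎

## 7. The singularities

### 7.1 Comparison with the Fourier–Laplace transform

**Proposition 10.** *As a connection over $\mathbf C(\xi)$, $\mathcal FM(E)$ is a subquotient of $M(\hat E)$.*

*Proof.* The iterated commutators of $G$ with $x_1,x_2$ are multiples of its $t$-derivatives, so they are bounded from $W^*$ to $W$. Hence $G$ extends to a bounded map $(1+|z|^2)^NW^*\to(1+|z|^2)^NW$ for each $N$. By density, $1=\Psi\Psi^*+DGD^*$ holds on $(1+|z|^2)^NH$.

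Write $M=M(E)$. Let $M_0\subset M$ be the $\mathbf C[z]$-submodule of sections that are $L^2$ near $P$. Put $g=e^{(\bar\xi\bar z-\xi z)/2}$, a function of modulus 1. For $\eta\in M_0$ define
$$h_\eta=(0,g\eta),\qquad\hat\eta=\Psi^*h_\eta .$$
By (2), the two components of $D^*h_\eta$ are equal.

*Differential equations.* Let $L=(-ix_1,-ix_2,\partial_3,\partial_4)$. By (3),
$$\hat\nabla_\mu\hat\eta=\Psi^*L_\mu h_\eta-\tfrac i2K^*e_\mu D^*h_\eta .$$
The $(0,1)$ and $(1,0)$ parts of the flat connection of $\hat E$ are $c_\mu\hat\nabla_\mu$, with $c=\frac12(-i,-1,1,i)$ and $c=\frac12(-i,1,1,-i)$ respectively. In both cases $c_\mu e_\mu$ kills the vector $(1,1)$.

The corresponding operators $c_\mu L_\mu$ are $\partial_{\bar\xi}-\bar z/2$ and $\partial_\xi-z/2$. They send $g$ to $0$ and $-zg$. So $\hat\eta$ is holomorphic for the flat connection, and its derivative is $-\widehat{z\eta}$.

*Growth.* Up to powers of $i$, the maps $x_1^{j_1}x_2^{j_2}\Psi$ are derivatives of $\Psi$ in $t_1,t_2$. They are computed by iterating
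$$\partial_j\Psi=iDG\bar e_j\Psi+\Psi\hat\Phi_j,\qquad\partial_jG=2iG\nabla_jG.$$
Give $W$ the norm $Q^{1/2}$. Then $G:W^*\to W$ and the $\nabla_\mu$ have norm at most 1. The inclusions $W\subset H\subset W^*$ have norm bounded by a power of $\varrho$, by Lemma 2. The same is true of $|\hat\Phi_j|$, by Lemma 2 applied to $\hat E$. Thus $|\hat\eta|\le C\varrho^N$, and $\hat\eta\in M(\hat E)$.

*Vanishing.* Suppose $\hat\eta(\xi_0)=0$. At $\xi_0$ we then have $h_\eta=DGD^*h_\eta=D(u,u)$ with $u\in(1+|z|^2)^NW$. By (2), the section $\eta'=2u/g$ is killed by $\nabla_{\bar z}+\varphi^*$, and $\eta=(\partial-\xi_0)\eta'$.

The Chern curvature of $\nabla_{\bar z}+\varphi^*$ is a constant multiple of $[\varphi,\varphi^*]$. By (F1), the mean value inequality for $|\eta'|^2$ therefore holds with a uniform constant on discs of radius $|z-p|/2$ near $p$, and of radius $|z|/2$ near infinity. So $\eta'$ has polynomial growth, and $\eta\in(\partial-\xi_0)M$.

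*Conclusion.* Let $\partial_\xi$ act on $\mathbf C[\xi]\otimes_{\mathbf C}M_0$ by $d/d\xi-z$. There are two $\mathbf C[\xi]\langle\partial_\xi\rangle$-linear maps
$$\sum\xi^j\otimes\eta_j\mapsto\sum\xi^j\hat\eta_j\in M(\hat E),\qquad\sum\xi^j\otimes\eta_j\mapsto\sum\partial^j\eta_j\in M .$$
If the first image is zero, the vanishing step shows that the second lies in $(\partial-\xi_0)M$ for all $\xi_0\in Y$. It is then $\mathbf C[\xi]$-torsion, because the holonomic module $M$ becomes free of finite rank after inverting a polynomial in $\xi$.

So, over $\mathbf C(\xi)$, the image of the second map is a quotient of the image of the first. The image of the second map is the $\mathbf C[z]\langle\partial\rangle$-module generated by $M_0$. Its localisation is $M$, so it contains $M_{\min}$. ∎

### 7.2 Proof of Theorem C

We may assume $E$ irreducible. Then $\hat E$ is irreducible by Theorem A. As in [Mo1], we use a generic member of the family of flat connections attached to $E$.

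For $|\omega|=1$ let $E^\omega=(E,\nabla,\omega\theta)$. Its blocks are $(p,\omega q,\omega\lambda,\alpha,k)$. By (2), the map $(\psi_1,\psi_2)\mapsto(\psi_1,\omega\psi_2)$ identifies the image of $(\hat E)^\omega$ under $\xi\mapsto\omega\xi$ with $\widehat{E^\omega}$. Rules 1 and 2 have the same homogeneity. So it suffices to prove the first assertion for one $E^\omega$.

All but finitely many $\omega$ have the following two properties.

**(a)** The map $\lambda\mapsto\operatorname{Im}(\omega\lambda)$ is injective on the finite set consisting of 0 and the residue eigenvalues of $E$ and $\hat E$. This clearly excludes only finitely many $\omega$.

**(b)** The connections $M(E^\omega)$ and $M(\widehat{E^\omega})$ are irreducible.

To see (b), let $M'$ be a nonzero proper subconnection of $M(E^\omega)$. Pull back to a fixed branched cover on which all $q$ are unramified. By (F2) and the residue theorem, the parabolic degree of the pullback of $M'$ is
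$$\sum(\beta-\mu)=-2\omega\sum\lambda,$$
where the sum runs over some of the residue eigenvalues of the pullback of $E$. By (F3) this number is real and negative. There are finitely many such sums $\sum\lambda$, so finitely many possible $\omega$. The same argument applies to $\hat E$.

Fix such an $\omega$. By (a), the class of $\mu=\alpha+2i\operatorname{Im}(\omega\lambda)$ modulo $\mathbf Z$ determines $\alpha$ and $\lambda$. It is zero exactly when both vanish.

The filtration on the formal local system has weights $\beta-\operatorname{Re}\mu=-2\operatorname{Re}(\omega\lambda)$ [Si]. It therefore has a single jump on each generalised eigenspace of the formal monodromy. So the blocks in (F2) are the actual formal blocks of the connection, and the two notions of modification agree. This holds for both $E^\omega$ and $\widehat{E^\omega}$.

The connection $M(E^\omega)$ is not $d+c\,dz$. Otherwise $E$ would have rank one, with all $\lambda$ and $\alpha$ zero, $q=0$ at finite points and $q$ linear at infinity. Then $E$ would be constant.

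So $\mathcal FM(E^\omega)\ne0$ by (F4). By Proposition 10 and (b), it is isomorphic to $M(\widehat{E^\omega})$. Now (F4) gives the modified formal blocks of $M(\widehat{E^\omega})$, and (a) recovers $\lambda$ and $\alpha$ from them. This proves the first assertion.

For the last assertion take $\omega=1$. The hypothesis says that a block with $p\ne\infty$ and $q=0$ has $\mu\in\mathbf Z$ only if $\lambda=\alpha=0$. So at each finite point the filtration has a single jump on the unipotent regular part, and the Jordan blocks of that part are exactly the blocks with $(q,\lambda,\alpha)=(0,0,0)$.

All other contributions to the rank formula in (F4) depend only on multiplicities. That formula therefore gives $\operatorname{rk}\mathcal FM(E)=\operatorname{rk}\hat E$. Hence the subquotient in Proposition 10 is all of $M(\hat E)$. ∎
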